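\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\occ}[2]{\langle #1,#2\rangle}

\title[Crossing numbers and virtual limit groups]{Crossing numbers, boundary topology and virtual limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a hyperbolic graph of free groups with cyclic edge groups need not be virtually a limit group. This answers a question left open by work of Wise. The obstruction is visible at infinity: we give one-relator examples whose boundaries are not homeomorphic to the boundary of any hyperbolic limit group. We also show that an HNN extension along two random words is a counterexample as soon as their lengths differ by a definite factor.
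\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper compares two classes of groups that are built from free groups by cyclic splittings. A finitely generated group $\Gamma$ is a \emph{limit group} if every finite subset of $\Gamma$ is mapped injectively by some homomorphism to a free group. These groups are central to the first-order theory of free groups \cite{Sel01,BF09}. A \emph{graph of free groups with cyclic edge groups} is the fundamental group of a finite graph of groups with finitely generated free vertex groups and infinite cyclic edge groups.

Hyperbolic groups of the second class share many properties of limit groups. For instance, they are subgroup separable \cite{Wis00} and virtually special \cite{HW10}. Many of them fail to be limit groups for reasons that disappear in a finite cover, and Wise showed that large families have a limit group as a subgroup of finite index \cite{Wis18}. His work leads to the following question, which to our knowledge has remained open:

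\smallskip
\emph{Is every hyperbolic graph of free groups with cyclic edge groups virtually a limit group?}
\smallskip

We answer it in the negative. There are two regimes.
\begin{itemize}
\item In the \emph{balanced regime}, the two ends of each edge can be represented by immersed loops of equal length. Positive results such as Wise's belong here.
\item In the \emph{unbalanced regime}, one end of an edge is longer on average than the other, for every metric graph structure on every finite cover of the vertex group. We show that this regime occurs, and that it contains no virtual limit group.
\end{itemize}
The difficulty is to control all finite covers at once, since their Outer spaces have unbounded dimension. We do so by working in the boundary, which all the covers share.

\subsection{A topological obstruction}
Let $F$ be a free group of finite rank $r\ge2$ with a fixed basis. For $u,v\in F$ and $k\ge1$, put
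\[
G(u,v,k)=\langle F,t\mid tut^{-1}=v^k\rangle .
\]

\begin{thmx}\label{thm:A}
Let $k\ge2$ and
\[
G_k=\langle a,b,t\mid tat^{-1}=(a^2b^2a^{-1}b^{-1})^k\rangle .
\]
Then $G_k$ is a one-ended hyperbolic group. No hyperbolic group whose boundary is homeomorphic to $\partial G_k$ is virtually residually free. In particular, $G_k$ is not virtually a limit group.
\end{thmx}

Hyperbolicity and the homeomorphism type of the boundary are invariant under quasi-isometries. This gives the following.

\begin{cor}
For $k\geq 2$, the group $G_k$ is not quasi-isometric to any limit group.
\end{cor}

\subsection{Random HNN extensions}
The examples above are not exceptional.

\begin{thmx}\label{thm:B}
Let $u,v\in F$ be independent, uniformly random, cyclically reduced words of lengths $m\le n$, and let $G=G(u,v,1)$. The following hold with probability tending to $1$ as $m\to\infty$.
\begin{enumerate}
\item\label{B1} If $n\ge(1+\varepsilon)m$ for a fixed $\varepsilon>0$, then $G$ is hyperbolic and is not virtually residually free.
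\item\label{B2} If $n=m$, then $G$ is hyperbolic and is virtually a limit group.
\end{enumerate}
\end{thmx}

Part \eqref{B2} lies in the balanced regime and we do not claim it as new; see \cite{Wis18}. We include a short proof because it shows that the threshold in \eqref{B1} is sharp.

\begin{remark}
We do not characterize the graphs of free groups that are virtually limit groups. In particular, Theorem~\ref{thm:B} says nothing when $n\neq m$ and $n/m\to1$.
\end{remark}

\subsection{Structure of the paper and outline of the proofs}
Our method resembles the proof of topological rigidity for Kleinian groups by Ha\"issinsky and Luo \cite[\S6]{HL26}, which has a precursor in \cite{KK00}. They superimpose two families of leaves, one coming from the peripheral structure and one from a splitting of the group. The way these families cross is a topological feature of the limit set, so it constrains every homeomorphism. The constraint is then passed from piece to piece along the JSJ tree.

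We too consider two families and, like them, read the JSJ tree from the boundary, though we use none of their theorems. Our first family consists of the lines fixed by the edge groups in the boundary of a free vertex group. Our second family consists of the walls dual to an action of that vertex group on a tree. In \cite{HL26}, planarity makes it possible to \emph{order} the crossings. There is no planarity here, and we \emph{count} them instead. Line patterns and their finite cut sets were studied by Otal \cite{Ota92} and by Cashen and Macura \cite{CM11}.

Background is collected in \S\ref{sec:prelim}. The main new step is in \S\ref{sec:cross}: every wall is crossed by at most $\theta$ times as many $u$-lines as $v$-lines, for an explicit $\theta$. No group action appears in this statement, so it applies to every free group that preserves the two line patterns. In \S\ref{sec:length} we turn it into an inequality between translation lengths. In \S\ref{sec:obstruction} we sum over the Bass--Serre tree and reach a contradiction for limit groups when $\theta<k$. The theorems are deduced in \S\ref{sec:A} and \S\ref{sec:B}, as follows.

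\begin{center}
\begin{tabular}{ll}
Theorem~\ref{thm:A} & Thm.~\ref{thm:cross}\eqref{cross1}, Lemma~\ref{lem:types}, Prop.~\ref{prop:rigid} and Thm.~\ref{thm:obstruction}.\\
Theorem~\ref{thm:B}\eqref{B1} & Thm.~\ref{thm:cross}\eqref{cross2} and Cor.~\ref{cor:virtual}.\\
Theorem~\ref{thm:B}\eqref{B2} & Prop.~\ref{prop:balanced}.
\end{tabular}
\end{center}

\section{Line patterns, trees and splittings}\label{sec:prelim}
In this section, we fix notation and state the known results that we need.

\subsection{Lines and walls}
Let $\cC$ be the Cayley tree of $F$, with space of ends $\partial F$. A word is \emph{admissible} if it is nontrivial, cyclically reduced and not a proper power. For an admissible word $w$, let $\cP_w$ be the set of $F$-translates of its unoriented axis. We call these \emph{$w$-lines}, and identify each of them with its pair of endpoints.

For a nontrivial reduced word $s$, let $\occ sw$ be the number of occurrences of $s$ and $s^{-1}$ in one period of the bi-infinite word $\cdots www\cdots$. Then
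\begin{equation}\label{eq:occ}
\text{a segment of $\cC$ labelled $s$ lies on exactly $\occ sw$ lines of $\cP_w$.}
\end{equation}
In particular, an edge lies on at most $|w|$ of these lines.

A \emph{wall} is a subset $A\subseteq\partial F$ that is both open and closed. A line \emph{crosses} $A$ if exactly one of its endpoints is in $A$. The \emph{crossing number} $n_w(A)$ is the number of $w$-lines that cross $A$. It is finite, since $\cC$ has a finite set of edges that separates $A$ from its complement.

\subsection{The groups $G(u,v,k)$}\label{subsec:groups}
A pair $(u,v)$ is \emph{admissible} if both words are admissible and $u$ is not conjugate to $v^{\pm1}$. In that case $\langle u\rangle$ is malnormal and meets every conjugate of $\langle v\rangle$ trivially. So $G=G(u,v,k)$ is hyperbolic, by the combination theorem for cyclic HNN extensions \cite{BF92,KM98}.

We view $G$ as a graph of groups with two vertex groups, $F$ and $\langle c\rangle\cong\Z$. One edge identifies $v$ with $c$, and the other identifies $u$ with $c^k$. The Bass--Serre tree $\cT$ is bipartite, with \emph{free} and \emph{cyclic} vertices, and each edge has \emph{type} $u$ or $v$. We record two facts.
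\begin{itemize}
\item The stabilizer of a free vertex $x$ is a conjugate $F_x$ of $F$. The edges at $x$ correspond bijectively to the lines of the copy of $\cP_u\sqcup\cP_v$ in $\partial F_x$.
\item A cyclic vertex has one edge of type $v$ and $k$ edges of type $u$.
\end{itemize}

\subsection{Actions on real trees}
Let $K$ be a non-abelian free group of finite rank. An action of $K$ on an $\R$-tree is \emph{very small} if it is minimal and has no global fixed point, arc stabilizers are trivial or maximal cyclic, and tripod stabilizers are trivial. Its \emph{length function} assigns to each element its translation length. This function is not identically zero.

\begin{theorem}[Cohen--Lustig, Bestvina--Feighn; see \cite{CL95,Hor17}]\label{thm:closure}
The length function of a very small action of $K$ is a pointwise limit of length functions of free minimal actions on simplicial metric trees.
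\end{theorem}

Very small actions are stable, and solvable subgroups of $K$ are cyclic. So the relative splitting theorem of Bestvina and Feighn takes the following form.

\begin{theorem}[{\cite[Theorems 9.5 and 9.6]{BF95}}]\label{thm:rips}
If finitely many elements of $K$ are elliptic in a very small action, then $K$ has a nontrivial splitting over a trivial or cyclic subgroup in which they are all elliptic.
\end{theorem}

\subsection{The JSJ tree and the boundary}

\begin{theorem}[Bowditch \cite{Bow98}]\label{thm:bowditch}
Let $\Gamma$ be a torsion-free one-ended hyperbolic group that is not a surface group. It acts on a canonical tree, its JSJ tree, with finite quotient and infinite cyclic edge stabilizers. Vertex stabilizers are quasiconvex, and are cyclic, hanging or rigid. A rigid vertex group has no nontrivial splitting over a trivial or cyclic subgroup relative to its incident edge groups.

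A homeomorphism between the boundaries of two such groups induces an isomorphism of their JSJ trees that preserves the three kinds of vertices. It maps the limit set of each vertex or edge stabilizer onto the limit set of the corresponding stabilizer.
\end{theorem}

\section{Crossing inequalities}\label{sec:cross}
In this section, we compare the crossing numbers of two line patterns, uniformly over all walls. For an admissible word $v$ and $L\geq1$, set
\[
M_L(v)=\max_{|s|=L}\occ sv,\qquad
\delta(v)=r\cdot\min_{|s|=2}\occ sv-M_2(v),
\]
where $s$ ranges over reduced words. Thus $\delta(v)>0$ when the Whitehead graph of $v$ is complete with roughly equal multiplicities.

\begin{theorem}\label{thm:cross}
Let $u,v$ be admissible words with $\delta(v)>0$, and let $A$ be a wall.
\begin{enumerate}
\item\label{cross1} We have $\displaystyle n_u(A)\le\frac{|u|}{\delta(v)}\,n_v(A)$.
\item\label{cross2} If $\occ su\le\lambda\occ sv$ for all reduced words $s$ of length $2L$, then
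\[
n_u(A)\le\lambda\Big(1+\frac{2M_L(v)}{\delta(v)}\Big)\,n_v(A).
\]
\end{enumerate}
\end{theorem}

\subsection{Colouring a wall}
Root $\cC$ at the identity $o$. For a vertex $p$, let $U_p\subseteq\partial F$ be the set of ends whose ray from $o$ passes through $p$. Given a colouring $\chi$ of the vertices by $0$ and $1$, an edge is \emph{mixed} if its endpoints have different colours.

\begin{lem}\label{lem:colour}
Suppose $\delta(v)>0$. For each wall $A$ there is a colouring $\chi$ such that
\begin{enumerate}
\item along every ray, $\chi$ is eventually $1$ if the ray ends in $A$, and eventually $0$ otherwise;
\item there are at most $n_v(A)/\delta(v)$ mixed edges.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $d\geq1$ such that, whenever $p$ has depth at least $d$, the set $U_p$ is contained in $A$ or disjoint from it. Colour such a vertex $1$ in the first case and $0$ in the second. Then (1) holds.

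Now go through the vertices of depth less than $d$, in order of decreasing depth, and give each the majority colour of its children. Every vertex other than $o$ has $2r-1$ children. So a tie can occur only at $o$, and we break it arbitrarily. Each vertex $p$ shares its colour with at least $r$ children. Let $j_p$ be the number of its other children, which we call \emph{minority} children. The number of mixed edges is $\sum_pj_p$.

Alongside, we modify a wall $B$, starting from $B=A$. When $p$ is coloured, replace $B$ by $B\cup U_p$ if $\chi(p)=1$, and by $B\setminus U_p$ if $\chi(p)=0$. Just before this step, for each child $q$ of $p$, the set $U_q$ lies in $B$ if $\chi(q)=1$ and in its complement if $\chi(q)=0$. So the step changes $B$ exactly on the union $W$ of the sets $U_q$ over the minority children.

A line changes from crossing to not crossing, or conversely, exactly when it has just one endpoint in $W$. Such a line passes through a minority child and through $p$. It then continues in one of two ways.
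\begin{itemize}
\item It continues to a child of colour $\chi(p)$. Then it crosses $B$ before the step and does not cross it afterwards. By \eqref{eq:occ}, at least $j_p\,r\min_{|s|=2}\occ sv$ of the $v$-lines do this.
\item It continues to the parent of $p$. At most $j_pM_2(v)$ of the $v$-lines do this.
\end{itemize}
Hence the step decreases $n_v(B)$ by at least $j_p\delta(v)$. After the last step, at $o$, the wall $B$ is empty or equal to $\partial F$, so $n_v(B)=0$. Therefore $\delta(v)\sum_pj_p\le n_v(A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cross}}
Take the colouring from Lemma~\ref{lem:colour}, and let $N\le n_v(A)/\delta(v)$ be its number of mixed edges. A line that crosses $A$ contains a mixed edge, and each edge lies on at most $|u|$ of the $u$-lines. This proves \eqref{cross1}.

For \eqref{cross2}, call a segment of length $2L$ \emph{peaked} if its midpoint is its closest point to $o$. Every line $l$ contains exactly one peaked segment $l^*$. For $w\in\{u,v\}$, let $n_w^*$ be the number of $w$-lines $l$ such that the two end vertices of $l^*$ have different colours. By \eqref{eq:occ}, $n_w^*$ is the sum of $\occ sw$ over the labels $s$ of the finitely many peaked segments whose end vertices have different colours. Hence
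\[
n_u^*\le\lambda n_v^*.
\]

Suppose that a $w$-line $l$ is counted in exactly one of $n_w(A)$ and $n_w^*$. Then $l$ contains a mixed edge $e$ outside $l^*$. So $l$ contains the segment of length $L$ that begins with $e$ and runs towards $o$. This segment depends only on $e$. It follows that
\[
|n_w(A)-n_w^*|\le N\,M_L(w).
\]
Summing the hypothesis over the extensions of a word of length $L$ gives $M_L(u)\le\lambda M_L(v)$. Therefore
\[
n_u(A)\le n_u^*+NM_L(u)\le\lambda n_v^*+\lambda NM_L(v)\le\lambda\big(n_v(A)+2NM_L(v)\big),
\]
and \eqref{cross2} follows from the bound on $N$.\qed

\subsection{The pattern of Theorem~\ref{thm:A}}
Let $F=\langle a,b\rangle$ and $v_0=a^2b^2a^{-1}b^{-1}$. The cyclic subwords of $v_0$ of length two are
\[
aa,\quad ab,\quad bb,\quad ba^{-1},\quad a^{-1}b^{-1},\quad b^{-1}a .
\]
Together with their inverses, they list each of the twelve reduced words of length two exactly once. So $\occ s{v_0}=1$ whenever $|s|=2$, and $\delta(v_0)=1$. Theorem~\ref{thm:cross}\eqref{cross1} gives
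\begin{equation}\label{eq:example}
n_a(A)\le n_{v_0}(A)\quad\text{for every wall }A.
\end{equation}
The two kinds of lines can also be told apart topologically.

\begin{lem}\label{lem:types}
Every homeomorphism of $\partial F$ that preserves $\cP_a\cup\cP_{v_0}$ preserves both $\cP_a$ and $\cP_{v_0}$.
\end{lem}

\begin{proof}
We first show that $n_{v_0}(A)\ge3$ for every wall $A\ne\emptyset,\partial F$. Run the procedure of Lemma~\ref{lem:colour}, and let $B$ be the wall just before the last step that changes it. Then $B$ or its complement is the union of the sets $U_q$ over $j\in\{1,2\}$ children of a single vertex. So $n_{v_0}(B)=j(4-j)\ge3$. No step increases the crossing number, so $n_{v_0}(A)\ge3$ as well.

It follows that a wall crossed by an $a$-line is crossed by at least four lines of $\cP_a\cup\cP_{v_0}$. On the other hand, each $v_0$-line contains an edge labelled $b$. The ends on one side of that edge form a wall that is crossed by three $v_0$-lines and by no $a$-line. Thus $\cP_{v_0}$ consists of those lines of $\cP_a\cup\cP_{v_0}$ that cross some wall crossed by exactly three lines. Homeomorphisms preserving $\cP_a\cup\cP_{v_0}$ preserve this property.
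\end{proof}

\section{From crossing numbers to translation lengths}\label{sec:length}
In this section, we show that an inequality between crossing numbers controls the tree actions of every free group that preserves the patterns.

Let $K$ be a non-abelian free group of finite rank, and identify $\partial K$ with $\partial F$ by a homeomorphism. We say that $K$ is \emph{adapted} to $\cP_w$ if it preserves $\cP_w$, has finitely many orbits of $w$-lines, and the stabilizer of each $w$-line $l$ is an infinite cyclic group $\langle\gamma_l\rangle$. For a length function $\ell$ on $K$, put
\[
\ell(\cP_w)=\sum_{l\in K\backslash\cP_w}\ell(\gamma_l).
\]
A finite-index subgroup of $F$ is adapted to every $\cP_w$.

\begin{prop}\label{prop:length}
Suppose that $n_u(A)\le\theta\,n_v(A)$ for every wall $A$, and that $K$ is adapted to $\cP_u$ and $\cP_v$. Then the length function $\ell$ of any very small action of $K$ satisfies
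\[
\ell(\cP_u)\le\theta\,\ell(\cP_v).
\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:closure}, we may assume that $\ell$ comes from a free minimal action on a simplicial metric tree $S$. Then $\partial S=\partial K=\partial F$. For an edge $e$ of $S$, of length $|e|$, the ends on one side of $e$ form a wall $A_e$. A line $l$ crosses $A_e$ exactly when the axis of $\gamma_l$ in $S$ contains $e$.

Let $w\in\{u,v\}$. Consider the $K$-orbits of pairs $(l,e)$ such that $l\in\cP_w$ crosses $A_e$, and give such an orbit the weight $|e|$. The stabilizer of $l$ is $\langle\gamma_l\rangle$ and the stabilizer of $e$ is trivial. Computing the total weight in two ways, we get
\[
\ell(\cP_w)=\sum_{e\in K\backslash E(S)}|e|\,n_w(A_e).
\]
The inequality follows term by term.
\end{proof}

The last formula is a version of the intersection form between trees and currents \cite{KL09}. We deduce that the pattern $\cP_v$ is rigid in all finite covers.

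\begin{prop}\label{prop:rigid}
Suppose $\delta(v)>0$, and let $K\le F$ have finite index.
\begin{enumerate}
\item\label{rigid1} Every very small action of $K$ satisfies $\ell(\cP_v)>0$.
\item\label{rigid2} $K$ has no nontrivial splitting over a trivial or cyclic subgroup in which the stabilizers of all $v$-lines are elliptic.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{rigid1} Choose $\gamma\in K$ with $\ell(\gamma)>0$. Its axis in $\cC$ is a $w$-line for some admissible word $w$, so $\ell(\cP_w)>0$. By Theorem~\ref{thm:cross}\eqref{cross1} and Proposition~\ref{prop:length}, we have $\ell(\cP_w)\le|w|\,\ell(\cP_v)/\delta(v)$.

\eqref{rigid2} Suppose that such a splitting exists. We may assume that it has one edge. If the edge group is trivial, then the action on the Bass--Serre tree is very small, which contradicts \eqref{rigid1}.

Otherwise the edge group is $\langle z^j\rangle$, where $z$ is not a proper power in $K$. By Marshall Hall's theorem, $K$ has a normal subgroup $K'$ of finite index with $K'\cap\langle z\rangle\subseteq\langle z^j\rangle$. The edge stabilizers in $K'$ are then maximal cyclic in $K'$. Pass to the minimal $K'$-invariant subtree and collapse all but one $K'$-orbit of edges.

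We check that the resulting action of $K'$ is very small. Arc stabilizers are intersections of maximal cyclic subgroups, so they are trivial or maximal cyclic. Suppose that a nontrivial element fixes three edges at a vertex. These edges have the same stabilizer $Z$. Orient the edges invariantly. Two of the three point the same way relative to the vertex, so some element of $K'$ maps one to the other. This element normalizes $Z$. Hence it lies in $Z$ and fixes both edges, which is absurd. So the action is very small. It has $\ell(\cP_v)=0$, which contradicts \eqref{rigid1} for $K'$.
\end{proof}

\section{The obstruction}\label{sec:obstruction}
In this section, we sum the inequality of Proposition~\ref{prop:length} over the tree $\cT$ of \S\ref{subsec:groups}. The result is stated for any group that acts on $\cT$ in the way that $G(u,v,k)$ does.

\begin{theorem}\label{thm:obstruction}
Let $(u,v)$ be an admissible pair and let $\cT$ be the tree of $G(u,v,k)$. Suppose that, for some $\theta<k$, every wall satisfies $n_u(A)\le\theta\,n_v(A)$. Let $\Gamma$ act on $\cT$ with the following properties.
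\begin{enumerate}
\item[(a)] The quotient is finite, and $\Gamma$ preserves the two kinds of vertices and the two types of edges.
\item[(b)] The stabilizers of edges and of cyclic vertices are infinite cyclic.
\item[(c)] The stabilizer $\Gamma_x$ of each free vertex $x$ is a non-abelian free group of finite rank. There is a homeomorphism $\partial\Gamma_x\to\partial F_x$ that sends, for each edge $e$ at $x$, the pair of fixed points of $\Gamma_e$ to the line of $e$.
\item[(d)] No $\Gamma_x$ has a very small action in which all incident edge groups are elliptic.
\end{enumerate}
Then $\Gamma$ is not a limit group.
\end{theorem}

The proof uses the limiting tree construction of Bestvina and Paulin, as in \cite{Sel01}. We rescale by the displacement of the vertex groups, rather than by that of $\Gamma$.

\begin{proof}
Suppose that $\Gamma$ is a limit group. Then there are homomorphisms $\rho_i$ from $\Gamma$ to a free group $F_0$ such that each $\gamma\ne1$ has $\rho_i(\gamma)\neq1$ for all large $i$. Write $\|g\|$ for the translation length of $g\in F_0$ on the Cayley tree $S_0$ of $F_0$. Fix a non-principal ultrafilter $\omega$.

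\medskip
\noindent\textbf{Step 1: limiting lengths.}
Let $X$ be a set of representatives of the $\Gamma$-orbits of free vertices. For $x\in X$, fix a finite generating set $\Sigma_x$ of $\Gamma_x$, and put
\[
\mu_{x,i}=\min_{p\in S_0}\ \max_{\gamma\in\Sigma_x}d(p,\rho_i(\gamma)p),\qquad \mu_i=\max_{x\in X}\mu_{x,i}.
\]
Then $\mu_i\ge1$ for large $i$. Define
\[
\ell(\gamma)=\lim\nolimits_\omega\|\rho_i(\gamma)\|/\mu_i .
\]
This function is invariant under conjugation, and $\ell(\gamma^j)=|j|\,\ell(\gamma)$ for $j\ne0$. It is finite on each $\Gamma_x$, where it is bounded by word length. By (b), it is also finite on the stabilizers of cyclic vertices.

For $x\in X$, base $S_0$ at points that realize $\mu_{x,i}$ and divide its metric by $\mu_i$. The ultralimit is an $\R$-tree $S_x$, on which $\Gamma_x$ acts with length function $\ell|_{\Gamma_x}$. If $\mu_{x,i}=\mu_i$ for $\omega$-almost all $i$, this action has no global fixed point. This happens for some $x_0\in X$.

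\medskip
\noindent\textbf{Step 2: the limiting actions are very small.}
Suppose that $\gamma\in\Gamma_x\setminus\{1\}$ fixes a point $(p_i)$ of $S_x$. In $S_0$ we have $d(p,gp)=\|g\|+2d(p,\operatorname{Axis}g)$ for $g\neq1$. So, along $\omega$, both $\|\rho_i(\gamma)\|$ and the distance from $p_i$ to the axis of $\rho_i(\gamma)$ are $o(\mu_i)$. This has three consequences.
\begin{itemize}
\item Any three fixed points of $\gamma$ are collinear, so $\gamma$ fixes no tripod.
\item Every root of $\gamma$ fixes the same points as $\gamma$, since its images have the same axes and smaller translation lengths.
\item Suppose that $\gamma$ and $\gamma'\ne1$ fix a common nondegenerate arc. For $\omega$-almost all $i$, the axes of their images overlap in a segment longer than the sum of their translation lengths. Hence the images commute, and so $\gamma$ and $\gamma'$ commute.
\end{itemize}
Thus arc stabilizers in the free group $\Gamma_x$ are trivial or maximal cyclic. We conclude that $\ell|_{\Gamma_x}$ is either zero or the length function of a very small action, namely the action on the minimal subtree of $S_x$. For $x=x_0$, the second case holds.

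\medskip
\noindent\textbf{Step 3: counting edges in two ways.}
For an edge or a cyclic vertex $y$, let $\gamma_y$ generate $\Gamma_y$. For $w\in\{u,v\}$, let $\Lambda_w$ be the sum of $\ell(\gamma_e)$ over the $\Gamma$-orbits of edges $e$ of type $w$.

First group the edges by their free vertex. The edges at $x$ correspond $\Gamma_x$-equivariantly to the fixed pairs of their stabilizers. So, by (a) and (c), the group $\Gamma_x$ is adapted to $\cP_u$ and $\cP_v$, and the stabilizer of the line of $e$ is $\Gamma_e$. Apply Proposition~\ref{prop:length} to each $x\in X$ with $\ell|_{\Gamma_x}\neq0$ and sum. This gives
\begin{equation}\label{eq:free}
\Lambda_u\le\theta\Lambda_v .
\end{equation}

Next group the edges by their cyclic vertex $y$. An edge $e$ at $y$ has $\ell(\gamma_e)=[\Gamma_y:\Gamma_e]\,\ell(\gamma_y)$, and the index is the size of the $\Gamma_y$-orbit of $e$. There are $k$ edges of type $u$ and one edge of type $v$ at $y$. Summing over the $\Gamma$-orbits of cyclic vertices, we get
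\begin{equation}\label{eq:cyclic}
\Lambda_u=k\sum_y\ell(\gamma_y)=k\Lambda_v .
\end{equation}

Since $\theta<k$, relations \eqref{eq:free} and \eqref{eq:cyclic} force $\Lambda_u=\Lambda_v=0$. So every edge group incident to $x_0$ is elliptic in a very small action of $\Gamma_{x_0}$. This contradicts (d).
\end{proof}

A residually free group with no subgroup $F_2\times\Z$ is fully residually free \cite{Bau67}. In particular,
\begin{equation}\label{eq:baumslag}
\text{a residually free hyperbolic group is a limit group.}
\end{equation}

\begin{cor}\label{cor:virtual}
Let $(u,v)$ be an admissible pair with $\delta(v)>0$. Suppose that, for some $\theta<k$, every wall satisfies $n_u(A)\le\theta\,n_v(A)$. Then $G(u,v,k)$ is not virtually residually free. This applies in particular if $k\,\delta(v)>|u|$.
\end{cor}

\begin{proof}
A subgroup of finite index satisfies (a), (b) and (c). It satisfies (d) by Proposition~\ref{prop:rigid}\eqref{rigid1}. So it is not a limit group, and by \eqref{eq:baumslag} it is not residually free. The last statement follows from Theorem~\ref{thm:cross}\eqref{cross1}.
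\end{proof}

\section{Groups with the same boundary}\label{sec:A}
In this section, we prove Theorem~\ref{thm:A}. Fix $k\ge2$ and write $G=G_k=G(a,v_0,k)$. The pair $(a,v_0)$ is admissible, so $G$ is hyperbolic. Corollary~\ref{cor:virtual} already shows that $G$ is not virtually a limit group. It remains to recover the hypotheses of Theorem~\ref{thm:obstruction} from the topology of $\partial G$.

\begin{lem}\label{lem:jsj}
The group $G$ is one-ended and is not a surface group. Its JSJ tree is $\cT$, and the free vertices are rigid.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:rigid}\eqref{rigid2}, the group $F$ has no free splitting relative to its incident edge groups. Hence $G$ is one-ended \cite[Theorem 18]{Wil12}. Each cyclic vertex has valence $k+1\ge3$, so the limit set of its stabilizer cuts $\partial G$ into at least three components. Thus $\partial G$ is not a circle.

By the same proposition, no finite-index subgroup of $F$ splits over a cyclic group relative to the incident edge groups. So $F$ is rigid, and is not hanging. The splitting therefore has only rigid and cyclic vertices, and none of valence one, so it is a JSJ decomposition \cite[\S2.3]{CM17}. Distinct edges at a free vertex have non-commensurable stabilizers. Hence $\cT$ is its own tree of cylinders, which for a hyperbolic group is the tree of Theorem~\ref{thm:bowditch} \cite{CM17}.
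\end{proof}

\subsection*{Proof of Theorem~\ref{thm:A}}
Suppose that $\Gamma$ is a virtually residually free hyperbolic group with $\partial\Gamma$ homeomorphic to $\partial G$. Pass to a residually free subgroup of finite index. By \eqref{eq:baumslag}, we may assume that $\Gamma$ is a limit group. In particular, it is torsion-free. It is one-ended and is not a surface group, since both properties are detected by the boundary.

Identify $\partial\Gamma$ with $\partial G$. By Theorem~\ref{thm:bowditch} and Lemma~\ref{lem:jsj}, the JSJ tree of $\Gamma$ is identified with $\cT$. So $\Gamma$ acts on $\cT$ with finite quotient and preserves the two kinds of vertices, and (b) holds.

For a free vertex $x$, the subgroup $\Gamma_x$ is quasiconvex with limit set $\partial F_x$, which is a Cantor set. So $\Gamma_x$ is a non-abelian free group of finite rank. For each edge $e$ at $x$, the limit set of $\Gamma_e$ is the line of $e$. This gives (c).

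An element $\gamma\in\Gamma$ maps $\partial F_x$ homeomorphically onto $\partial F_{\gamma x}$, and sends the lines of the edges at $x$ onto the lines of the edges at $\gamma x$. By Lemma~\ref{lem:types}, it preserves their types. This gives (a).

Finally, the free vertices are rigid for $\Gamma$, so Theorem~\ref{thm:rips} gives (d). By \eqref{eq:example}, we may take $\theta=1<k$ in Theorem~\ref{thm:obstruction}. Hence $\Gamma$ is not a limit group, a contradiction.\qed

\section{The threshold for random words}\label{sec:B}
In this section, we prove Theorem~\ref{thm:B}.

The letters of a uniformly random reduced word form an irreducible stationary Markov chain. Such a word is cyclically reduced with probability bounded away from zero. So the law of large numbers applies to a uniformly random cyclically reduced word $w$. For each fixed reduced word $s$ of length $j$, as $|w|\to\infty$,
\begin{equation}\label{eq:lln}
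\frac{\occ sw}{|w|}\longrightarrow f_j:=\frac1{r(2r-1)^{j-1}}\quad\text{in probability.}
\end{equation}
Proper powers are exponentially rare, and at most $2|u|$ cyclically reduced words are conjugate to $u^{\pm1}$. So in both parts of the theorem, the pair $(u,v)$ is admissible with probability tending to $1$. In that case $G$ is hyperbolic.

\subsection{Unequal lengths}
\begin{proof}[Proof of Theorem~\ref{thm:B}\eqref{B1}]
Fix $L\geq 1$ and $0<\eta<1/3$. By \eqref{eq:lln}, with probability tending to $1$, both $\occ su/m$ and $\occ sv/n$ lie between $(1-\eta)f_{|s|}$ and $(1+\eta)f_{|s|}$ for all reduced words $s$ of length at most $2L$. Then
\[
\delta(v)\ge\big(r(1-\eta)-(1+\eta)\big)f_2\,n>0,\qquad M_L(v)\le(1+\eta)f_L\,n .
\]
Moreover, the hypothesis of Theorem~\ref{thm:cross}\eqref{cross2} holds with $\lambda=\frac{1+\eta}{(1-\eta)(1+\varepsilon)}$. So every wall satisfies $n_u(A)\le\theta\,n_v(A)$, where
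\[
\theta=\frac{1+\eta}{(1-\eta)(1+\varepsilon)}\left(1+\frac{2(1+\eta)f_L}{\big(r(1-\eta)-(1+\eta)\big)f_2}\right).
\]
As $\eta\to0$ and $L\to\infty$, this tends to $1/(1+\varepsilon)$. We may therefore choose $\eta$ and $L$ at the outset so that $\theta<1$. Corollary~\ref{cor:virtual} applies with $k=1$.
\end{proof}

\subsection{Equal lengths}
Theorem~\ref{thm:B}\eqref{B2} follows from the next proposition; cf.\ \cite{Wis18}.

\begin{prop}\label{prop:balanced}
If $(u,v)$ is admissible and $|u|=|v|$, then $G(u,v,1)$ is virtually a limit group.
\end{prop}

We use a special case of the construction of limit groups in \cite[\S1]{BF09}. Let $H$ be a finite graph of finitely generated groups whose edge groups are infinite cyclic and are their own centralizers in $H$. If some homomorphism from $H$ to a free group is injective on every vertex group, then $H$ is a limit group.

\begin{proof}
Let $Y$ be the rose with fundamental group $F$. Then $G(u,v,1)$ is the fundamental group of the complex $X$ obtained by joining the loops $u$ and $v$ in $Y$ by an annulus.

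By Marshall Hall's theorem, $Y$ has a finite regular cover in which all elevations of $u$ and $v$ are embedded circles. This property passes to further covers. Free groups are omnipotent \cite{Wis00}: there is $D\geq1$ such that, for any $j_1,j_2\ge1$, the elements $u,v$ have orders $Dj_1,Dj_2$ in some finite quotient of $F$. So we may choose such a regular cover $Y'$ in which all these elevations have the same degree $N$. There are then equally many elevations of $u$ and of $v$, say $u_1,\dots,u_p$ and $v_1,\dots,v_p$. Parametrize each one as a lift of $u^N$ or $v^N$. They are embedded loops of the same length $N|u|$.

Let $R$ be a rose with one petal for each edge of $Y'$. Let $\Phi$ be the finite set of combinatorial maps $Y'\to R$ that are bijective on unoriented edges. Under a uniformly random $\varphi\in\Phi$, an embedded loop of length $N|u|$ reads a uniformly random word of that length in distinct petals. So for each $i$ there is a permutation $\pi_i$ of $\Phi$ such that
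\[
\varphi\circ u_i=\pi_i(\varphi)\circ v_i\quad\text{for all }\varphi\in\Phi .
\]
Take a copy $Y'_\varphi$ of $Y'$ for each $\varphi\in\Phi$. For each $i$ and $\varphi$, join the loop $u_i$ in $Y'_\varphi$ to the loop $v_i$ in $Y'_{\pi_i(\varphi)}$ by an annulus. Every elevation receives exactly one annulus, so the result is a finite cover $X'$ of $X$. The maps $\varphi$ extend over the annuli to a map $X'\to R$. This map is an immersion on each $Y'_\varphi$, and hence is $\pi_1$-injective there.

Let $H$ be the fundamental group of a component of $X'$. Since $(u,v)$ is admissible, distinct edges at a vertex of the Bass--Serre tree of $H$ have trivially intersecting stabilizers. So a nontrivial element fixes at most one edge, and each edge group is its own centralizer. By the criterion above, $H$ is a limit group.
\end{proof}

\end{document}
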